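\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\schubert}{\mathfrak{S}}
\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\ro}[1]{\underline{\mathbf{#1}}}

\begin{document}

\title[Kohnert's rule]{A short proof of Kohnert's rule \\ for Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary: 05E05; Secondary: 05A05, 05A19, 14N15}

\keywords{Schubert polynomials, Kohnert polynomials, Demazure operators}

\begin{abstract}
  Kohnert's rule expands a Schubert polynomial as a sum over the diagrams that can be reached from a Rothe diagram by moving one cell at a time. We describe these diagrams without reference to moves, by inequalities between adjacent columns of a filling. Deleting the first column of the filling then gives a short proof of the rule, using nothing about Schubert polynomials beyond their definition.
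\end{abstract}

\maketitle

The Schubert classes in the cohomology ring of the flag manifold are represented by the Schubert polynomials of Lascoux and Sch\"utzenberger \cite{LS82}. To define them, let $s_i$ be the transposition of $i$ and $i+1$, acting on $\mathbb{Z}[x_1,x_2,\ldots]$ through the subscripts. The \newword{divided difference} $\partial_i$ and the \newword{Demazure operator} $\pi_i$ are
\begin{equation}
  \partial_i(p) = \frac{p - s_i p}{x_i - x_{i+1}}, \qquad \pi_i(p) = \partial_i(x_i p).
\end{equation}
Both take values among the polynomials symmetric in $x_i,x_{i+1}$, and both commute with multiplication by such polynomials. The braid relations for the $\partial_i$ make the following definition consistent.

\begin{definition}[\cite{LS82}]
  The \newword{Schubert polynomials} $\schubert_w$, for $w\in\mathcal{S}_n$, are determined by
  \[
    \schubert_{n\cdots 21} = x_1^{n-1}x_2^{n-2}\cdots x_{n-1},
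    \qquad
    \schubert_{ws_i} = \partial_i\schubert_w \quad\text{if } w_i>w_{i+1}.
  \]
\end{definition}

Kohnert \cite{Koh91} proposed a way to list the monomials of $\schubert_w$. A \newword{diagram} is a finite set of cells $(r,c)$ with $r,c\geq 1$, where the row $r$ is counted from the bottom and the column $c$ from the left. The \newword{Rothe diagram} of $w$ is
\begin{equation}
  \D(w) = \{ (r,c) \mid c<w_r \text{ and } r<w^{-1}(c) \}.
\end{equation}

\begin{definition}[\cite{Koh91}]
  Suppose $(b,c)$ is the rightmost cell in row $b$ of a diagram, and $(a,c)$ is the highest vacant position beneath it. Replacing $(b,c)$ by $(a,c)$ is a \newword{Kohnert move}. Write $\KD(w)$ for the set of diagrams reachable from $\D(w)$ by zero or more Kohnert moves. The \newword{Kohnert polynomial} of $w$ is
  \begin{equation}
    \kohnert_w = \sum_{T\in\KD(w)} x^T, \qquad\text{where } x^T = \prod_{(r,c)\in T} x_r .
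  \end{equation}
\end{definition}

Kohnert's conjecture that $\kohnert_w=\schubert_w$ has several proofs. Winkel gave two, one by lifting divided differences to diagrams \cite{Win99} and one from Monk's rule \cite{Win03}. Assaf \cite{Ass-KR} gave a bijection with the compatible sequences of Billey, Jockusch and Stanley \cite{BJS93}, which rests on a matching algorithm for reduced words and on a lemma for exchanging columns of Kohnert diagrams. Armon, Assaf, Bowling and Ehrhard \cite{AABE} used the Demazure crystals of \cite{Ass-KC} to show that Kohnert polynomials of northwest diagrams satisfy a recurrence of Magyar \cite{Mag98}.

The last of these is closest to our approach, since we also verify a form of Magyar's recurrence. For $w\in\mathcal{S}_n$, let $k=w^{-1}(1)-1$, and let $\hw\in\mathcal{S}_{n-1}$ be obtained by deleting the letter $1$ and subtracting $1$ from the other letters. Then
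\begin{equation}
  \schubert_w = x_1\cdots x_k \, \pi_{k+1}\cdots\pi_{n-1}\,\schubert_{\hw}.
  \label{e:recur}
\end{equation}
Indeed, if $k=n-1$, this holds for $w=n\cdots21$, and the other cases follow because $x_1\cdots x_{n-1}$ commutes with $\partial_1,\ldots,\partial_{n-2}$. In general, moving the letter $1$ from position $n$ to position $k+1$ gives $\schubert_w=\partial_{k+1}\cdots\partial_{n-1}(x_1\cdots x_{n-1}\schubert_{\hw})$, and it remains to use $\partial_i(x_1\cdots x_i\,p)=x_1\cdots x_{i-1}\,\pi_i(p)$ for $i=n-1,\ldots,k+1$.

We characterize $\KD(w)$ by inequalities in Theorem~\ref{thm:shadow}, and from this we show in Theorem~\ref{thm:demazure} that Demazure operators act as \eqref{e:recur} requires. The argument is self-contained, with no crystals, no formula in terms of reduced words and no exchange of columns, and it yields the following.

\begin{theorem}[Kohnert's rule]
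  Every permutation $w$ satisfies $\kohnert_w=\schubert_w$.
  \label{thm:main}
\end{theorem}

The idea of certifying a sequence of columns by lifting it to a decreasing chain comes from standard monomial theory, in particular from the liftable tableaux of Lakshmibai and Magyar \cite{LM98}. Labelings that certify Kohnert diagrams appear in the work of Assaf and Searles \cite{AS18} for left-justified shapes, and in \cite{Ass-KC} more generally. Our fillings differ from those labelings in that they extend beyond the diagram and need not be unique.

We begin with an order on finite sets of positive integers, which may have different sizes. Write $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$, let $h_t(A)$ be the number of elements of $A$ greater than $t$, and set
\[
  A\leq B \quad\text{if}\quad h_t(A)\leq h_t(B) \text{ for all } t\geq 0 .
\]
Thus $A\subseteq B$ implies $A\leq B$, and $A\leq[m]$ holds exactly when $A\subseteq[m]$.

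\begin{definition}
  The \newword{frame} of $w\in\mathcal{S}_n$ is the diagram $\{(r,c) \mid r\leq n,\ c\leq w_r\}$. A \newword{$w$-filling} places a positive integer in each cell of the frame, with no repeats within a column, so that
  \begin{equation}
    A_{c+1,m}\leq A_{c,m} \qquad\text{for all } c,m,
    \label{e:filling}
  \end{equation}
  where $A_{c,m}$ is the set of entries of column $c$ in rows $1,\ldots,m$. The filling is \newword{anchored} if its first column reads $1,2,\ldots,n$ from the bottom. Its \newword{shadow} is the diagram of all $(a,c)$ such that $a$ is the entry of a cell in column $c$ of $\D(w)$.
\end{definition}

Column $c$ of $\D(w)$ consists of the cells in column $c$ of the frame below row $w^{-1}(c)$. Hence column $c$ of the shadow occupies the set of rows $A_{c,m}$ with $m=w^{-1}(c)-1$. The \newword{row filling}, in which every entry equals its row index, is anchored and has shadow $\D(w)$. In any anchored filling $A_{c,m}\leq A_{1,m}=[m]$, so no entry exceeds its row index.

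For example, Fig.~\ref{fig:fillings} gives one anchored filling for each of the five diagrams in $\KD(1432)$. Changing the top entry of column $2$ in the last filling from $4$ to $3$ gives another with the same shadow. We always count shadows rather than fillings.

\begin{figure}[ht]
  \begin{displaymath}
    \arraycolsep=2pt
    \begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
      \begin{array}{cccc} 4&4\\ 3&\ro{3}&3\\ 2&\ro{2}&\ro{2}&2\\ 1 \end{array} &
      \begin{array}{cccc} 4&4\\ 3&\ro{3}&3\\ 2&\ro{2}&\ro{1}&1\\ 1 \end{array} &
      \begin{array}{cccc} 4&4\\ 3&\ro{3}&3\\ 2&\ro{1}&\ro{1}&1\\ 1 \end{array} &
      \begin{array}{cccc} 4&4\\ 3&\ro{2}&2\\ 2&\ro{1}&\ro{1}&1\\ 1 \end{array} &
      \begin{array}{cccc} 4&4\\ 3&\ro{1}&1\\ 2&\ro{2}&\ro{2}&2\\ 1 \end{array} \\ \\
      \begin{array}{|ccc} \cdot&\circ&\cdot\\ \cdot&\circ&\circ\\ \cdot&\cdot&\cdot\\\hline \end{array} &
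      \begin{array}{|ccc} \cdot&\circ&\cdot\\ \cdot&\circ&\cdot\\ \cdot&\cdot&\circ\\\hline \end{array} &
      \begin{array}{|ccc} \cdot&\circ&\cdot\\ \cdot&\cdot&\cdot\\ \cdot&\circ&\circ\\\hline \end{array} &
      \begin{array}{|ccc} \cdot&\cdot&\cdot\\ \cdot&\circ&\cdot\\ \cdot&\circ&\circ\\\hline \end{array} &
      \begin{array}{|ccc} \cdot&\cdot&\cdot\\ \cdot&\circ&\circ\\ \cdot&\circ&\cdot\\\hline \end{array}
    \end{array}
  \end{displaymath}
  \caption{\label{fig:fillings}Anchored fillings for $w=1432$, with the cells of $\D(w)$ underlined, above their shadows.}
\end{figure}

To compare shadows with Kohnert diagrams, we need two facts about the order.

\begin{lemma}
  Let $A\leq B$ and $b\leq t$. If $[b,t]\subseteq A$ and $b\notin B$, then $h_t(A)<h_t(B)$.
  \label{lem:strict}
\end{lemma}

\begin{proof}
  We have $h_t(A)=h_{b-1}(A)-(t-b+1)<h_{b-1}(B)-(t-b)\leq h_t(B)$.
\end{proof}

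The second fact concerns the effect of a Kohnert move on a single column. If $b\in A$ and $[b]\not\subseteq A$, let $\kappa_b A$ be the result of replacing $b$ by the largest element of $[b]\setminus A$. Otherwise let $\kappa_b A=A$. Clearly $\kappa_b A\leq A$ and $|\kappa_b A|=|A|$.

\begin{lemma}
  The map $\kappa_b$ preserves both $\subseteq$ and $\leq$.
  \label{lem:kappa}
\end{lemma}

\begin{proof}
  Let $A\subseteq B$. If $b\notin A$, then $\kappa_bA=A\subseteq B\setminus\{b\}\subseteq\kappa_bB$. If $[b]\subseteq B$, then $\kappa_bA\subseteq B=\kappa_bB$. Otherwise $b$ is replaced in $B$ by some $a$, and so it is replaced in $A$ by an element of $[a,b-1]$, which lies in $\kappa_bB$.

  Now let $A\leq B$, and put $A'=\kappa_bA$, so that $A'\leq B$. We may assume that $\kappa_b$ replaces $b$ in $B$ by some $a<b$. This lowers $h_t(B)$ by one for $a\leq t<b$ and leaves the other values alone, so we need $h_t(A')<h_t(B)$ for these $t$. If $b\notin A'$, then
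  \[ h_t(A')\leq h_b(A')+(b-t-1)<h_b(B)+(b-t)=h_t(B). \]
  If $b\in A'$, then $[a,t]\subseteq[b]\subseteq A'$ while $a\notin B$, and Lemma~\ref{lem:strict} applies.
\end{proof}

\begin{theorem}
  The set of shadows of anchored $w$-fillings is $\KD(w)$.
  \label{thm:shadow}
\end{theorem}

\begin{proof}
  Since $\D(w)$ is a shadow, one inclusion follows if shadows are closed under Kohnert moves. Take an anchored filling and a Kohnert move of the cell $(b,c)$ of its shadow. Apply $\kappa_b$ to every set $A_{c',m}$ with $c'\geq c$. Sizes and inclusions are preserved, so the new sets again describe the columns of an array on the frame. The inequalities \eqref{e:filling} persist by Lemma~\ref{lem:kappa} and because $\kappa_bA_{c,m}\leq A_{c,m}$. The new filling is anchored because $\kappa_b[m]=[m]$. In column $c$ of the shadow, $\kappa_b$ performs the given move. The later columns of the shadow have no cell in row $b$, so they are unchanged.

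  For the other inclusion, we use downward induction on the sum of the entries, which is largest for the row filling. Take any other anchored filling, with shadow $T$. Call an entry $b$ of a column $c\geq2$ \newword{loose} if there are sets $B_m$ such that
  \[ b\notin B_m \quad\text{and}\quad A_{c,m}\leq B_m\leq A_{c-1,m} \qquad\text{for all } m. \]
  Loose entries exist. Indeed, let $c$ be the first column that differs from the row filling, and let $B_m=\{r\leq m \mid w_r\geq c\}$. No entry exceeds its row index, so $A_{c,m}\leq B_m\subseteq A_{c-1,m}$. Moreover $A_{c,n}$ has the same size as $B_n$ and a smaller sum, so it contains some $b\notin B_n$.

  Choose a loose entry $b$ whose column $c$ is as far right as possible, and let $d$ be the least integer greater than $b$ that is absent from column $c$. Then $d$ is absent from all later columns too. Otherwise it would be loose in the first such column $c'$ containing it, as witnessed by the sets $A_{c'-1,m}$.

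  Among the entries $b,\ldots,d-1$ of column $c$, let $a$ be the one in the highest row, say row $j$, and change it to $d$. For $m<j$ the set $A_{c,m}$ is unaffected. For $m\geq j$, the change raises $h_t(A_{c,m})$ by one for $a\leq t<d$ and leaves the other values alone. For such $m$ and $t$ we had $[b,t]\subseteq A_{c,m}$, and hence $h_t(A_{c,m})<h_t(B_m)$ by Lemma~\ref{lem:strict}. So the new $A_{c,m}$ still satisfies $A_{c,m}\leq B_m\leq A_{c-1,m}$, and the inequality $A_{c+1,m}\leq A_{c,m}$ has only become easier. We obtain an anchored filling with a larger sum, whose shadow $T'$ lies in $\KD(w)$ by induction.

  If $(j,c)\notin\D(w)$, then $T=T'$. If $(j,c)\in\D(w)$, then the entries $a+1,\ldots,d-1$, which lie below row $j$, are in cells of $\D(w)$ as well. Thus column $c$ of $T'$ occupies rows $a+1,\ldots,d$ but not row $a$. The cell $(d,c)$ is rightmost in its row, and its Kohnert move takes $T'$ to $T$. In both cases $T\in\KD(w)$.
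\end{proof}

To obtain a recurrence, we let the first column vary. A \newword{word} is a finite sequence $v$ of distinct positive integers, and $v[i]$ is the set of its first $i$ letters. Columns are read as words from the bottom. For $w\in\mathcal{S}_n$ and a finite set $I$ of words of length $n$, let
\[ F_w(I)=\sum_T x^T, \]
summed over the distinct shadows $T$ of $w$-fillings whose first column lies in $I$. We allow $n=0$, where the only filling is empty and $F_w(I)=|I|$. Theorem~\ref{thm:shadow} says that $\kohnert_w=F_w(\{12\cdots n\})$.

Let $n\geq1$, and take $k$ and $\hw$ as in \eqref{e:recur}. The first column of $\D(w)$ occupies rows $1,\ldots,k$. Deleting the first column and the emptied row $k+1$ turns the frame and Rothe diagram of $w$ into those of $\hw$. So a $w$-filling consists of a word $v$ of length $n$ and a $\hw$-filling whose first column $u$ satisfies
\[ u[m]\leq v[m] \ \text{ for } m\leq k, \qquad u[m-1]\leq v[m] \ \text{ for } k<m\leq n . \]
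We abbreviate these conditions to $u\prec v$. Sorting shadows by their first column gives
\begin{equation}
  F_w(I)=\sum_{|S|=k} x^S F_{\hw}(I_S),
  \label{e:column}
\end{equation}
where $x^S=\prod_{i\in S}x_i$ and $I_S=\{u \mid u\prec v \text{ for some } v\in I \text{ with } v[k]=S\}$.

Now fix $r\geq1$, and let $s_r$ act on sets and words by exchanging the values $r$ and $r+1$. If $A$ contains exactly one of these values, let $eA$ be whichever of $A,s_rA$ contains $r$, and let $fA$ be the other. Otherwise let $eA=fA=A$. Thus $eA\leq A\leq fA$. Similarly, let $ev$ be whichever of the words $v,s_rv$ has $r$ before $r+1$, an absent letter counting as last, and let $fv$ be the other. If both letters are absent, then $ev=fv=v$. With these conventions $(ev)[i]=e(v[i])$ and $(fv)[i]=f(v[i])$.

The next lemma is a version of the lifting property of Bruhat order \cite[Prop.~2.2.7]{BB05}.

\begin{lemma}
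  We have $eA\leq B$ if and only if $A\leq fB$. Consequently, $eu\prec v$ if and only if $u\prec fv$.
  \label{lem:lift}
\end{lemma}

\begin{proof}
  Neither $e$ nor $f$ changes $h_t$ for $t\neq r$, so each inequality implies $h_t(A)\leq h_t(B)$ for all $t\neq r$. Conversely, assume the latter. The formulas
  \begin{align*}
    h_r(eA)&=\max\bigl(h_{r+1}(A),\,h_{r-1}(A)-1\bigr),\\
    h_r(fA)&=\min\bigl(h_{r+1}(A)+1,\,h_{r-1}(A)\bigr)
  \end{align*}
  and their analogs for $B$ give $h_r(eA)\leq h_r(eB)\leq h_r(B)$ and $h_r(A)\leq h_r(fA)\leq h_r(fB)$. So both inequalities hold.
\end{proof}

For a set $I$ of words that is closed under $e$, put $I^+=I\cup s_rI=\{v \mid ev\in I\}$. The computation below, which moves $\pi_r$ past one column at a time, is in the spirit of the Pieri--Chevalley formula of Pittie and Ram \cite{PR99}.

\begin{theorem}
  Let $w\in\mathcal{S}_n$, and let $I$ be a finite set of words of length $n$ that is closed under $e$. Then $\pi_rF_w(I)=F_w(I^+)$.
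  \label{thm:demazure}
\end{theorem}

\begin{proof}
  We use induction on $n$. For $n=0$ we have $I^+=I$, and $\pi_r$ fixes constants. Let $n\geq1$ and $J=I^+$. Each $I_S$ is closed under $e$ because $(eu)[i]\leq u[i]$. Hence $\pi_rF_{\hw}(I_S)=F_{\hw}((I_S)^+)$ by induction, and Lemma~\ref{lem:lift} gives
  \begin{equation}
    (I_S)^+=\{u \mid u\prec fv \text{ for some } v\in I \text{ with } v[k]=S\}.
    \label{e:plus}
  \end{equation}
  We claim that
  \begin{equation}
    (I_S)^+=J_{fS} \qquad\text{whenever } eS=S.
    \label{e:fiber}
  \end{equation}
  If $v\in I$ and $v[k]=S$, then $fv\in J$ and $(fv)[k]=fS$, which proves one inclusion. For the other, suppose $u\prec v'$ with $v'\in J$ and $v'[k]=fS$. Then $v=ev'$ lies in $I$ and has $v[k]=S$, and $u\prec fv'=fv$.

  Now apply $\pi_r$ to \eqref{e:column}, grouping the sets $S$ into orbits under $s_r$. If $s_rS=S$, then $x^S$ commutes with $\pi_r$, and \eqref{e:fiber} gives $\pi_r\bigl(x^SF_{\hw}(I_S)\bigr)=x^SF_{\hw}(J_S)$.

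  The other orbits are pairs $\{S,S'\}$ with $r\in S$, $r+1\notin S$ and $S'=fS$. Put $p=F_{\hw}(I_S)$ and $q=F_{\hw}(I_{S'})$. A word with $v[k]=S$ is fixed by $e$, so it lies in $J$ exactly when it lies in $I$, and therefore $J_S=I_S$. A word with $v[k]=S'$ is fixed by $f$, so $(I_{S'})^+=I_{S'}$ by \eqref{e:plus}. Therefore $q=\pi_rq$ is symmetric in $x_r,x_{r+1}$, and $\pi_r(x_{r+1}q)=\partial_r(x_rx_{r+1}q)=0$. Together with the identity $\pi_r(x_rp)=x_rp+x_{r+1}\pi_rp$ and \eqref{e:fiber}, this gives
  \[
    \pi_r\bigl(x^Sp+x^{S'}q\bigr)=x^Sp+x^{S'}\pi_rp=x^SF_{\hw}(J_S)+x^{S'}F_{\hw}(J_{S'}).
  \]
  By \eqref{e:column} applied to $J$, the sum over all orbits is $F_w(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Both polynomials equal $1$ when $n=1$, so it suffices to show that $\kohnert_w$ satisfies \eqref{e:recur} for $n\geq2$. For $1\leq r\leq n$, let $I^{(r)}$ be the set of words $u$ of length $n-1$ with $u_i\leq i$ for $i<r$ and $u_i\leq i+1$ for $i\geq r$. Then $I^{(n)}=\{12\cdots(n-1)\}$ and $I^{(k+1)}=\{u \mid u\prec 12\cdots n\}$. By Theorem~\ref{thm:shadow} and \eqref{e:column},
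  \[ \kohnert_{\hw}=F_{\hw}(I^{(n)}), \qquad \kohnert_w=x_1\cdots x_k\,F_{\hw}(I^{(k+1)}). \]
  For $r<n$, a word in $I^{(r)}$ begins with $1,\ldots,r-1$ and continues with $r$ or $r+1$. The words continuing with $r$ form $I^{(r+1)}$ and are fixed by $e$. The transposition $s_r$ exchanges them with the words continuing with $r+1$, since the upper bounds on all later letters exceed $r+1$. Thus $I^{(r)}=I^{(r+1)}\cup s_rI^{(r+1)}$, and Theorem~\ref{thm:demazure} gives $F_{\hw}(I^{(r)})=\pi_rF_{\hw}(I^{(r+1)})$. Taking $r=k+1,\ldots,n-1$, we conclude that
  \[ \kohnert_w=x_1\cdots x_k\,\pi_{k+1}\cdots\pi_{n-1}\,\kohnert_{\hw}. \qedhere \]
\end{proof}

\end{document}
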